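\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\SL}{\mathbf{SL}(3,\mathbb{R})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}

\begin{document}
\title{Flat Cylinders, an Integral Estimate and Limits of Projective Holonomies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By theorems of Labourie \cite{labourie} and Loftin \cite{loftin01}, a
convex $\rp^2$ structure on a closed oriented surface of genus $g>1$
amounts to a complex structure $\Sigma$ together with a holomorphic
cubic differential $U$. In \cite{loftin07}, Loftin determined, up to
bounded factors, how the eigenvalues of the holonomy grow along a ray
$U=\lambda U_0$, for loops which are nonsingular geodesics of the flat
metric $|U_0|^{2/3}$. We give a short proof of his theorem which uses
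only calculus once the structure equations are written down.

\begin{thm}\label{main}
Let $U_0$ be a holomorphic cubic differential on a closed Riemann
surface $\Sigma$ of genus $g>1$, and let $\mathcal L$ be a closed
oriented geodesic of $|U_0|^{2/3}$ disjoint from the zeros of $U_0$.
Suppose that in a flat coordinate $z$ with $U_0=2\,dz^3$, the deck
transformation of $\mathcal L$ is $z\mapsto z+Le^{i\theta}$, $L>0$.
Denote by $\mu_1\ge\mu_2\ge\mu_3$ the roots of
$$\mu^3-3\mu-2\cos3\theta=0,$$
and by $\xi_1>\xi_2>\xi_3$ the eigenvalues of the $\SL$ holonomy of
$(\Sigma,\lambda U_0)$ along $\mathcal L$. Then for some $\kappa>0$,
$$\kappa\,\xi_i>e^{\lambda^{1/3}\mu_iL}>\kappa^{-1}\xi_i
\qquad\text{for all }\lambda>0\text{ and }i=1,2,3.$$
Moreover, $\xi_i\,e^{-\lambda^{1/3}\mu_iL}\to1$ as $\lambda\to\infty$.
If the $|dz|$-distance from $\mathcal L$ to the zeros of $U_0$ exceeds
$h>0$, then $\kappa$ may be taken to depend only on $L/h$.
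\end{thm}

The displayed inequality is Theorem 1 of \cite{loftin07}; the last two
assertions come out of the same argument.

The geodesic $\mathcal L$ is the core of a flat cylinder, and all the
parallel geodesics in this cylinder have conjugate holonomy. So we need
to control the affine metric along only one of them, which may vary
with $\lambda$, and only in an integral sense. Wang's equation provides
a function whose Laplacian dominates the error terms in the structure
equations. Integrating this Laplacian against a cutoff produces the
geodesic we need. We use no barriers, maximum principle or elliptic
estimates, and no fixed point argument. All $\lambda>0$ are covered, and
repeated roots $\mu_i$ need no special treatment.

\section{Earlier work on holonomy along rays}

Theorem \ref{main} was motivated by Kim's compactification of the space
of convex $\rp^2$ structures \cite{kim}. The proof in \cite{loftin07},
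modelled on work of Wolf \cite{wolf} and Han \cite{han} on harmonic
maps, has three steps. Global sub- and supersolutions bound the affine
metric, $L^p$ theory and Sobolev embedding bound its gradient, and a
contraction mapping estimates each column of the fundamental solution of
the structure equations. We keep from \cite{loftin07} the reduction to a
linear ODE and the comparison with its constant coefficient model, and
we replace these three steps.

Collier and Li \cite{collier-li} extended the method to cyclic Higgs
bundles of higher rank. Their Section 7 treats the largest eigenvalue
alone, as we do. Mochizuki \cite{mochizuki} and Sagman and Smillie
\cite{sagman-smillie} obtained asymptotics of parallel transport along
non-critical paths for much more general Higgs bundles. Loftin,
Tamburelli and Wolf \cite{ltw}, and by another method Reid \cite{reid},
found the limit of $\lambda^{-1/3}\log\xi_i$ for every closed geodesic,
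including those through zeros of $U_0$. All of these arguments start
from pointwise estimates on the metric. A particularly direct derivation
of such estimates is in \cite[\S3.1]{ltw}; it combines the lower bound
by the flat metric, the area bound of \cite{ouyang-tamburelli},
subharmonicity and a Bessel function barrier. The pointwise methods give
information which ours does not, notably exponentially small error
terms, and we say nothing about singular geodesics.

Several ingredients below are standard. Absorbing the derivatives of a
power of a cutoff into a superlinear term is the usual integral form of
the Keller--Osserman estimate; see Brezis \cite{brezis}. Selecting one
curve from a family by averaging is the length--area method. Our frame
is the usual unitary frame, up to constants, for the harmonic metric
(compare \cite[\S2]{ltw}). Recovering the smaller eigenvalues by duality
is also familiar, and is the reason no separate analysis of $\Lambda^2$
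is needed in \cite{ltw}. What we add is the observation that
identity (\ref{bochner}) below, used in this way, contains all the
analysis the theorem requires.

\section{Wang's equations on a flat cylinder}

We recall how the $\rp^2$ structure of a pair $(\Sigma,U)$ is defined
\cite{wang,labourie,loftin01}. There are a smooth conformal metric
$e^\psi|dz|^2$ on $\Sigma$, the affine metric, and an embedding
$f\colon\tilde\Sigma\to\re^3$ of the universal cover as a hyperbolic
affine sphere. The map $f$ is equivariant under the holonomy
representation $\pi_1(\Sigma)\to\SL$, and $f,f_z,f_{\bar z}$ are linearly
independent at each point. In any local coordinate $z$, with $U$ also
denoting the coefficient of $dz^3$,
\begin{equation}\label{structure}
\begin{gathered}
f_{zz}=\psi_zf_z+Ue^{-\psi}f_{\bar z},\qquad
f_{\bar z\bar z}=\bar Ue^{-\psi}f_z+\psi_{\bar z}f_{\bar z},\\
f_{z\bar z}=\tfrac12e^\psi f,
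\end{gathered}
\end{equation}
and $\psi$ solves Wang's equation
\begin{equation}\label{wang}
\psi_{z\bar z}=\tfrac12e^\psi-|U|^2e^{-2\psi}.
\end{equation}
The holonomy of a nontrivial loop has distinct positive eigenvalues
\cite{kac-vinberg}, as the statement of Theorem \ref{main} presupposes.
We quote nothing else.

Let $h$ be as in Theorem \ref{main}. Replacing $(U_0,\lambda)$ by
$(h^{-3}U_0,h^3\lambda)$ divides $z$ and $L$ by $h$, and changes neither
$U=\lambda U_0$ nor $\lambda^{1/3}L$. So we assume $h=1$, and look for a
constant $\kappa$ depending only on $L$.

Write $z=e^{i\theta}(x+iy)$, with $\mathcal L$ given by $y=0$. Since
$U_0$ has no zeros within distance $1$ of $\mathcal L$, the normal
exponential map of $\mathcal L$ is a holomorphic immersion into $\Sigma$
of the cylinder
$$Z=\{(x,y):x\in\re/L\mathbb Z,\ |y|\le1\},$$
and it pulls $U_0$ back to $2\,dz^3$. It need not be injective. Pulling
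everything back, we regard $\psi$ as a smooth function on $Z$, and $f$ as
a map on the strip $|y|\le1$ with
\begin{equation}\label{equivariant}
f(x+L,y)=Af(x,y),
\end{equation}
where $A\in\SL$ is the holonomy along $\mathcal L$.

Set
$$t=\lambda^{1/3},\qquad a=(\tfrac12e^\psi)^{1/2},\qquad
b=2\lambda e^{-\psi},\qquad\delta=|a-b|.$$
With $\Delta=\partial_x^2+\partial_y^2$, equation (\ref{wang}) becomes
$\Delta\psi=4(a^2-b^2)$. Since $a^2b=t^3$, the number $t$ lies between
$a$ and $b$ at each point. Hence
\begin{equation}\label{between}
|a-t|+|b-t|=\delta,\qquad a+b\ge\max(t,\delta).
\end{equation}

\section{An integral estimate for the conformal metrics}

The flat solution of Wang's equation is $a=b=t$. We show that $\psi$ is
close to it along some circle of $Z$.

\begin{prop}\label{integral}
For each $\lambda>0$ there is a $y_0\in[-1,1]$ such that on the circle
$y=y_0$,
$$\int_0^L(a+b)\left(|\nabla\psi|^2+8\delta^2\right)dx\le800L.$$
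\end{prop}

\begin{proof}
Let $G=2a+b-3t$. From $\nabla a=\frac a2\nabla\psi$ and
$\nabla b=-b\nabla\psi$ we get $\nabla G=(a-b)\nabla\psi$, and so
\begin{equation}\label{bochner}
\Delta G=\left(\tfrac a2+b\right)|\nabla\psi|^2+4(a+b)\delta^2.
\end{equation}
By (\ref{between}), $|G|\le2\delta$ and $\Delta G\ge4\delta^3$.

Let $\eta=1-y^2$. The function $\eta^3$ and its derivative vanish on
$\partial Z$, and $|(\eta^3)''|=6\eta\,|5y^2-1|\le24\eta$. Integrating by
parts, and using $48s\le2s^3+91$ for $s\ge0$, we find
\begin{align*}
\int_Z\eta^3\Delta G=\int_ZG\,(\eta^3)''
&\le\int_Z48\,\eta\delta\\
&\le\int_Z(2\eta^3\delta^3+91)
\le\frac12\int_Z\eta^3\Delta G+182L.
\end{align*}
Thus $\int_Z\eta^3\Delta G\le364L$. As
$\int_{-1}^1\eta^3\,dy=\frac{32}{35}$, there is a $y_0$ with
$\int_0^L\Delta G(x,y_0)\,dx\le400L$. By (\ref{bochner}), the integrand
in the proposition is at most $2\Delta G$.
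\end{proof}

\begin{cor}\label{errors}
On the circle $y=y_0$,
$$\int_0^L2\delta\,dx\le10L,\qquad
\int_0^L\left(2\delta+\tfrac12|\psi_y|\right)dx\le30L\,t^{-1/2}.$$
\end{cor}

\begin{proof}
Since $a+b\ge\delta$, we have $\int_0^L\delta^3\,dx\le100L$, and
H\"older's inequality gives the first bound. Since $a+b\ge t$ and
$(2\delta+\frac12|\psi_y|)^2\le8\delta^2+|\nabla\psi|^2$, the
Cauchy--Schwarz inequality gives the second.
\end{proof}

\section{ODE estimates along one circle}

Let $F$ be the invertible matrix with rows
$f,\ a^{-1}f_z,\ a^{-1}f_{\bar z}$. Equations (\ref{structure}) read
$$F_z=\begin{pmatrix}0&a&0\\0&\frac12\psi_z&b\\a&0&-\frac12\psi_z
\end{pmatrix}F,\qquad
F_{\bar z}=\begin{pmatrix}0&0&a\\a&-\frac12\psi_{\bar z}&0\\
0&b&\frac12\psi_{\bar z}\end{pmatrix}F.$$
Put $\omega=e^{i\theta}$. Then
$\partial_x=\omega\partial_z+\bar\omega\partial_{\bar z}$ and
$\omega\psi_z-\bar\omega\psi_{\bar z}=-i\psi_y$. Therefore
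$F_x=(H(a,b)+K)F$, where
$$H(a,b)=\begin{pmatrix}0&a\omega&a\bar\omega\\a\bar\omega&0&b\omega\\
a\omega&b\bar\omega&0\end{pmatrix},\qquad
K=\frac{i\psi_y}2\begin{pmatrix}0&0&0\\0&-1&0\\0&0&1\end{pmatrix}.$$
Here $H(a,b)$ is Hermitian and $K$ is skew-Hermitian.

The constant matrix $M=H(1,1)$ has characteristic polynomial
$\mu^3-3\mu-2\cos3\theta$, so its eigenvalues are the $\mu_i$. Set
$$N=t(M-\mu_1I),\qquad E=H(a,b)-tM=H(a-t,b-t).$$
Then $N$ is a constant Hermitian matrix with largest eigenvalue $0$. The
operator norm of a Hermitian matrix is at most its largest absolute row
sum, so (\ref{between}) gives $\|E\|\le2\delta$. Also
$\|K\|=\frac12|\psi_y|$.

Now restrict to the circle $y=y_0$, and define
$$Y(x)=e^{-t\mu_1x}F(x,y_0)F(0,y_0)^{-1}.$$
This solves
$$Y(0)=I,\qquad Y'=(N+E+K)Y.$$
By (\ref{equivariant}) and the periodicity of $a$, we have
$F(L,y_0)=F(0,y_0)A^T$. Thus $Y(L)$ is conjugate to $e^{-t\mu_1L}A^T$,
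and its spectral radius is
$$r=\xi_1e^{-t\mu_1L}.$$

\begin{prop}\label{ode}
For every $t>0$,
$$\|Y(L)\|\le e^{10L},\qquad\|Y(L)-e^{LN}\|\le30L\,e^{10L}\,t^{-1/2}.$$
\end{prop}

\begin{proof}
Let $v(x)=Y(x)v_0$ for a constant vector $v_0$. Because $N\le0$ and $K$
is skew-Hermitian,
$$(|v|^2)'=2\langle(N+E)v,v\rangle\le4\delta\,|v|^2.$$
So the first bound of Corollary \ref{errors} gives $\|Y(x)\|\le e^{10L}$
for $0\le x\le L$. Next, integrating the derivative of $e^{(L-x)N}Y(x)$
yields
$$Y(L)-e^{LN}=\int_0^Le^{(L-x)N}(E+K)\,Y(x)\,dx.$$
Since $\|e^{(L-x)N}\|=1$, the second bound of Corollary \ref{errors}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ode}, $r\le e^{10L}$ for all $t>0$. The spectral
radius is uniformly continuous on the compact set of matrices of norm at
most $e^{10L}$. This set contains both $Y(L)$ and $e^{LN}$, and the
latter has spectral radius $1$. Hence Proposition \ref{ode} also shows
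that $r\to1$ as $t\to\infty$, and that $r\ge\frac12$ once $t$ exceeds
some $t_0$ depending only on $L$. For $t\le t_0$ we have
$r\ge e^{-2t_0L}$, because $\xi_1\ge1$ and $\mu_1\le\|M\|\le2$. So for a
constant $C$ depending only on $L$, the quantity
$$\epsilon_i=\log\xi_i-t\mu_iL$$
satisfies, for $i=1$, both $|\epsilon_i|\le C$ for all $t>0$ and
$\epsilon_i\to0$ as $t\to\infty$.

Apply this to $\mathcal L$ with the opposite orientation. The holonomy
becomes $A^{-1}$, with largest eigenvalue $\xi_3^{-1}$. The angle
becomes $\theta+\pi$, so the largest root of the cubic becomes $-\mu_3$.
Thus $|\epsilon_3|\le C$ and $\epsilon_3\to0$. Finally,
$\xi_1\xi_2\xi_3=1$ and $\mu_1+\mu_2+\mu_3=0$ give
$\epsilon_2=-\epsilon_1-\epsilon_3$. The theorem follows with
$\kappa=e^{2C+1}$.
\end{proof}

\end{document}
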